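\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\PROP}{\mathrm{PROP}}
\newcommand{\cut}{\mathrm{cut}}

\title{Optimal Best-of-Both-Worlds Fairness for Three Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best ex-post fraction of the maximin share (MMS) that an ex-ante proportional lottery can guarantee to three agents with additive valuations over indivisible goods. The answer is exactly $\frac{9}{10}$, and it can be attained together with envy-freeness up to any good (EFX).

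We prove that every three-agent instance has an ex-ante proportional distribution over at most six complete allocations, each of which is EFX and gives every agent at least $\frac{9}{10}$ of her MMS. Babaioff and Frosh had obtained this with the weaker epistemic form of EFX. To our knowledge, the compatibility of EFX itself with ex-ante proportionality was open for three agents even with no MMS requirement.

We then prove a matching impossibility. For every $n\ge3$, no fraction of the MMS above $\frac{9}{10}$ is compatible with ex-ante proportionality, even when envy is ignored. The previous upper bounds were $\frac{39}{40}$ for three agents and $1-n^{-4}$ in general. Since three agents can always get $\frac{11}{12}$ of their MMS, ex-ante fairness strictly lowers the best ex-post guarantee. Finally, we give an FPTAS that keeps proportionality exact and loses $\varepsilon$ in the ex-post guarantees.
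\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible goods are to be shared by $n$ agents who have equal entitlements and additive valuations. One would like each agent to get a $1/n$ fraction of her total value (\emph{proportionality}) and to like her own bundle best (\emph{envy-freeness}). Indivisibility rules out both. There are two standard responses: weaken the requirements, or randomize.

\paragraph{Ex-post benchmarks.}
The central weakening of envy-freeness is \emph{envy-freeness up to any good (EFX)} \cite{CKM19,PR20}, under which no agent prefers a proper subset of another bundle to her own bundle. The central weakening of the proportional share is the \emph{maximin share (MMS)} \cite{Bud11}, the largest value that all bundles of an $n$-partition can have for an agent. For three agents, EFX allocations exist \cite{CGM24}. MMS allocations need not exist \cite{KPW18}, and the best fraction of the MMS that three agents can always get lies between $\frac{11}{12}$ \cite{FN22} and $\frac{39}{40}$ \cite{FST21}.

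\paragraph{Best-of-Both-Worlds fairness.}
A lottery can be proportional in expectation while every one of its outcomes is very unfair. \emph{Best-of-Both-Worlds (BoBW)} fairness \cite{AFSV24,BEF22} asks for a lottery that is exactly fair in expectation (\emph{ex-ante}) and whose every outcome meets the weakened requirements (\emph{ex-post}). The basic question is how much ex-post fairness, if any, must be given up to obtain ex-ante fairness.

\paragraph{Limitations of existing results.}
For two agents nothing is given up, since cut-and-choose with a random cutter can be made ex-ante proportional, ex-post EFX and ex-post MMS. For three agents, Babaioff and Frosh \cite{BF26} set the goal of combining ex-ante proportionality with EFX and a large fraction of the MMS. They obtained $\frac{9}{10}$ of the MMS together with \emph{epistemic EFX (EEFX)} \cite{CGR23}. Under EEFX an agent need only be EFX-satisfied after some hypothetical redistribution of the goods she did not receive. Their work leaves two questions.
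\begin{enumerate}
\item Can every outcome of an ex-ante proportional lottery be EFX?
\item Where between $\frac{9}{10}$ and $\frac{39}{40}$ is the best fraction of the MMS for such lotteries?
\end{enumerate}

\subsection{Our Results}

We answer both questions. Table~\ref{tab} compares our results with earlier ones.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lllll@{}}
\toprule
Reference & $n$ & Ex-ante & Ex-post share & Ex-post envy\\
\midrule
\cite{AFSV24} & any & envy-free & $\frac1n$-MMS & EF1\\
\cite{BEF22} & any & PROP & $\frac12$-MMS & none\\
\cite{CGM24,ABM18} & $3$ & none & $\frac23$-MMS & EFX\\
\cite{FN22} & $3$ & none & $\frac{11}{12}$-MMS & none\\
\cite{BF26} & $3$ & PROP & $\frac9{10}$-MMS & EEFX\\
\midrule
Theorem~\ref{thm:main} & $3$ & PROP & $\frac9{10}$-MMS & EFX\\
Theorem~\ref{thm:upper} (impossible) & $\ge3$ & PROP & $(\frac9{10}+\varepsilon)$-MMS & none\\
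Theorem~\ref{thm:fptas} (FPTAS) & $3$ & PROP & $(\frac9{10}-\varepsilon)$-MMS & $(1-\varepsilon)$-EFX\\
\bottomrule
\end{tabular}
\caption{Guarantees for additive valuations. EF1 is envy-freeness up to one good.}
\label{tab}
\end{table}

\subsubsection{BoBW with EFX for Three Additive Agents}

\begin{theorem}\label{thm:main}
For any three agents with additive valuations over indivisible goods, there is a distribution $\mu$ over at most six complete allocations such that:
\begin{enumerate}
\item $\mu$ is ex-ante proportional.
\item Every allocation in the support of $\mu$ is EFX.
\item In every allocation in the support of $\mu$, one agent gets at least her proportional share, a second gets at least her MMS, and the third gets at least $\frac9{10}$ of her MMS.
\end{enumerate}
\end{theorem}

The proof is self-contained and does not assume that EFX allocations exist. The theorem also appears to be new if the ex-ante guarantee is ignored. The best fraction of the MMS that we know to have been combined with complete EFX for three agents is the $\frac23$ that EFX implies \cite{ABM18}.

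\subsubsection{A Matching Upper Bound}

\begin{theorem}\label{thm:upper}
For every $n\ge3$ and every $\alpha>\frac9{10}$, there is an instance with $n$ additive agents and $n+5$ goods in which no distribution over $\alpha$-MMS allocations is ex-ante proportional. This holds even if goods may be left unallocated. The instance has only two distinct valuations, and it admits an allocation that is both MMS and EFX.
\end{theorem}

Thus the optimal BoBW fraction of the MMS for three agents is exactly $\frac9{10}$, whether or not EFX is required. In particular, the constant of \cite{BF26} is optimal. As $\frac9{10}<\frac{11}{12}$, ex-ante proportionality has a strictly positive worst-case cost in ex-post fairness. We know of no earlier separation of this kind for the MMS of additive agents. For larger $n$, the bound inherited from deterministic allocations in \cite{FST21} is $1-n^{-4}$. Theorem~\ref{thm:upper} shows that the BoBW fraction stays bounded away from $1$.

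\subsubsection{Computation}

\begin{theorem}\label{thm:fptas}
There is an algorithm that, given three rational additive valuations and $\varepsilon\in(0,1)$, runs in time polynomial in the input size and $1/\varepsilon$ and outputs an exactly ex-ante proportional distribution over at most four complete allocations, each of which is $(1-\varepsilon)$-EFX and $(\frac9{10}-\varepsilon)$-MMS.
\end{theorem}

We do not obtain exact EFX in polynomial time, except when the values are polynomially bounded integers.

\subsection{Our Techniques}

We keep the outer structure of \cite{BF26}. Each agent takes a turn as the \emph{divider} and gets at least her MMS. The other two play cut-and-choose on the remaining goods, once in each order, as \emph{subdivider} and \emph{chooser}. In \cite{BF26} the divider's bundle comes from one fixed MMS partition. The subdivider's cut may then create a bundle that violates EFX for the divider, which is why the guarantee there is epistemic.

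Akrami et al.\ \cite{AAC25} prove that EFX allocations exist for three agents by repeatedly improving the worse of two bundles reserved for one agent. We use a variant of their potential function and maximize it over all partitions. This alone does not give our theorem, because EFX is easiest to obtain when the divider keeps the better of her two bundles. The $\frac9{10}$ bound and the ex-ante accounting, in contrast, need the \emph{subdivider} to decide which bundle the divider keeps. Our solution is to gather the bundles of many optimal partitions into one \emph{menu}, and to let both subdividers optimize over that same menu. The key step (Claim~\ref{cl:cut}) shows that if a cut violates EFX for the divider, the violation itself yields another menu bundle that is at least as useful to the subdivider and causes no violation.

For the upper bound, $n-1$ agents share one valuation. They can all be proportional ex-ante only if the remaining agent sometimes takes a bundle that they value at no more than the average. We build an instance in which every such bundle that she accepts leaves goods that they cannot divide well. A small perturbation puts the bundles that she can take harmlessly just above the average.

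\subsection{Additional Related Work}

\paragraph{EFX.}
EFX allocations exist for two agents with monotone valuations \cite{PR20}, but not always for three agents with submodular valuations \cite{AMM26}. A recent preprint proves existence for four additive agents \cite{Four26}. For any number of additive agents, a partial allocation can be both EFX and $\frac23$-MMS \cite{AR25}.

\paragraph{MMS approximation.}
For any number of additive agents, $\frac79$ of the MMS can be guaranteed \cite{HZ25}. The constant $\frac9{10}$ comes from the analysis by Feige and Norkin \cite{FN22} of a three-agent algorithm of \cite{AMNS17,GM19}. It was known to be tight for that algorithm and for the algorithm of \cite{BF26}. Theorem~\ref{thm:upper} applies to every algorithm.

\paragraph{Best-of-Both-Worlds fairness with EFX.}
For two additive agents, ex-ante envy-freeness and ex-post EFX can be obtained in polynomial time \cite{BLL24,GS24}. Garg and Sharma \cite{GS24} show that a natural randomization of envy-cycle elimination fails for three agents. For subadditive valuations, Feldman et al.\ \cite{FMNP24} combine ex-ante $\frac12$-envy-freeness with ex-post $\frac12$-EFX. Aziz \cite{Azi26} shows that for three additive agents an ex-ante envy-free lottery over allocations that are both EFX and Pareto optimal need not exist.

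\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:main}, \ref{sec:upper} and~\ref{sec:fptas} prove Theorems~\ref{thm:main}, \ref{thm:upper} and~\ref{thm:fptas}. Section~\ref{sec:conc} lists open problems, and Appendix~\ref{app} proves the lemma that we take from \cite{FN22}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Model and Basic Notation}

There are $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$. A \emph{partition} consists of $n$ disjoint, possibly empty, bundles whose union is $M$. An \emph{allocation} $\mathcal X=(X_1,\dots,X_n)$ is a partition in which agent $i$ gets $X_i$. Allocations are therefore complete unless we say otherwise. A \emph{favorite} of agent $i$ in a partition is a bundle of maximum value under $v_i$. Outside Section~\ref{sec:upper} we take $n=3$.

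\subsection{Fairness Criteria}

The \emph{proportional share} of agent $i$ is $\PROP_i=v_i(M)/n$. A distribution over allocations is \emph{ex-ante proportional} if $\mathbb E[v_i(X_i)]\ge\PROP_i$ for all $i$.

\begin{definition}[Maximin share]
$\MMS_i$ is the maximum of $\min_j v_i(Z_j)$ over all partitions $(Z_1,\dots,Z_n)$. An allocation is \emph{$\alpha$-MMS} if $v_i(X_i)\ge\alpha\cdot\MMS_i$ for all $i$.
\end{definition}

\begin{definition}[EFX]
Agent $i$ is \emph{EFX-satisfied} with a bundle $X$ of a partition if $v_i(X)\ge v_i(Y-g)$ for every other bundle $Y$ and every $g\in Y$. An allocation is \emph{EFX} if every agent is EFX-satisfied with her own bundle. It is \emph{$\alpha$-EFX} if $v_i(X_i)\ge\alpha\cdot v_i(X_j-g)$ for all $i,j$ and $g\in X_j$.
\end{definition}

This is the strong form of EFX, in which the removed good may have value zero. An agent is always EFX-satisfied with a favorite bundle.

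For three agents, define the \emph{target} of agent $i$ by
\[
T_i=\frac{v_i(M)-\MMS_i}{2}.
\]
Since $\MMS_i\le\PROP_i$, we have $T_i\ge\PROP_i$. The next observation is used in \cite{BF26}. It holds because the worst bundle of a partition is worth at most $\MMS_i$.

\begin{observation}\label{obs:top}
In any partition into three bundles, the two bundles that agent $i$ values most are together worth at least $2T_i$ to her. In particular, a favorite is worth at least $T_i$.
\end{observation}

For $L\subseteq M$, let
\[
\cut_i(L)=\max\bigl\{\min\{v_i(P),v_i(Q)\}\ :\ P\cup Q=M\setminus L,\ P\cap Q=\emptyset\bigr\}.
\]
This is the value that agent $i$ can secure as the cutter once $L$ has been given away.

\begin{lemma}[Feige and Norkin \cite{FN22}]\label{lem:nine}
If $A$ is a favorite of agent $i$ in a partition $(A,B,C)$, then
\[
\max\{\cut_i(B),\cut_i(C)\}\ge\tfrac9{10}\MMS_i.
\]
\end{lemma}

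For completeness, Appendix~\ref{app} gives a short proof.

\section{BoBW with EFX for Three Additive Agents}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

The theorem follows from a statement about a single divider. It strengthens the main lemma of \cite{BF26} from EEFX to EFX.

\begin{lemma}\label{lem:main}
Let $\{i,j,k\}=\{1,2,3\}$, and call agent $i$ the divider. There are two EFX allocations $\mathcal X$ and $\mathcal Y$, possibly equal, such that:
\begin{enumerate}
\item \textbf{Divider.} Agent $i$ gets at least $\MMS_i$ in both.
\item \textbf{Subdivider and chooser.} In $\mathcal X$, agent $j$ gets at least $\frac9{10}\MMS_j$ and agent $k$ gets at least $\PROP_k$. In $\mathcal Y$ the same holds with $j$ and $k$ exchanged.
\item \textbf{Totals.} For $l\in\{j,k\}$, we have $v_l(X_l)+v_l(Y_l)\ge2T_l$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
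Apply Lemma~\ref{lem:main} once with each agent as the divider, and let $\mu$ be uniform over the resulting list of six allocations. The ex-post guarantees are those of the lemma. Each agent $i$ is the divider in one pair and a non-divider in two pairs, so her expected value is at least
\[
\frac{2\,\MMS_i+2\cdot2T_i}{6}=\frac{2\,v_i(M)}{6}=\PROP_i.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Let agent $1$ be the divider. From now on, $j$ denotes either of the agents $2,3$, and $k$ denotes the other.

\paragraph{Step 0: Two simplifications.}
We may assume that $m\ge3$. Otherwise, add goods that are worthless to everyone and delete them at the end. This changes no value and no share, and the deletion preserves EFX.

As in \cite{CGM24}, we may also assume that the valuations are \emph{generic}: each agent gives distinct values to distinct sets. In particular, every good then has positive value. To see this, approximate the given valuations by a convergent sequence of generic ones. There are finitely many pairs of allocations, so one pair satisfies the lemma along a subsequence. All its requirements are weak inequalities between continuous functions of the valuations, so they hold in the limit. With generic valuations, each agent has a unique favorite in each partition.

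Next, call an allocation \emph{ideal} if it is EFX, agent $1$ gets at least $\MMS_1$, and each $j\in\{2,3\}$ gets at least $T_j$. An ideal allocation can serve as both $\mathcal X$ and $\mathcal Y$. \emph{We therefore assume that no ideal allocation exists.}

\paragraph{Step 1: The divider's threshold.}
An \emph{offer} is a partition $(A,B,R)$ in which $R$ is the favorite of at least one of the agents $2,3$. Let
\[
\varphi=\max\bigl\{\min\{v_1(A),v_1(B)\}\ :\ (A,B,R)\text{ is an offer}\bigr\}.
\]
An MMS partition of agent $1$ becomes an offer when the favorite of agent $2$ is listed last. Hence $\varphi\ge\MMS_1>0$.

Call a set $S$ \emph{high} if $v_1(S)>\varphi$. Let $F$ be the unique set with $v_1(F)=\varphi$. The set $F$ is not high, but every proper superset of $F$ is. Two facts follow directly from the definitions.
\begin{itemize}
\item[(H1)] If two bundles of a partition are high, the third is the favorite of neither agent $2$ nor agent $3$. In particular, no partition has three high bundles.
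\item[(H2)] If agent $1$ holds $F$ or a high bundle, and no other bundle has a high proper subset, then she is EFX-satisfied and gets at least $\MMS_1$.
\end{itemize}

\paragraph{Step 2: The menu.}
For a set $G$ disjoint from $F$, write $R_G=M\setminus(F\cup G)$. Let $\mathcal G$ be the family of all inclusion-minimal high sets $G$ that are disjoint from $F$ and for which $(F,G,R_G)$ is an offer. The \emph{menu} is
\[
\mathcal L=\{F\}\cup\mathcal G.
\]
The family $\mathcal G$ is nonempty. Indeed, by genericity and $\varphi>0$, the first two bundles of an offer attaining $\varphi$ are $F$ and a high set. Shrink the high set to a minimal high subset, and move the removed goods to the third bundle. An agent whose favorite was the third bundle still favors it.

\begin{claim}\label{cl:menu}
For every $G\in\mathcal G$, the following hold in the partition $(F,G,R_G)$.
\begin{enumerate}
\item[(a)] Agent $1$ is EFX-satisfied with each of $F$ and $G$.
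\item[(b)] $R_G$ is the favorite of both agents $2$ and $3$.
\item[(c)] $v_j(G)<T_j$ for each $j\in\{2,3\}$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Neither $F$ nor $G$ has a high proper subset. If $R_G-g$ were high for some $g\in R_G$, the partition $(F+g,G,R_G-g)$ would have three high bundles, contrary to (H1). So (H2) applies.

(b) At least one of the two agents favors $R_G$. If the other does not, give each of them her favorite. Agent $1$ gets $F$ or $G$. By (a) and Observation~\ref{obs:top}, this allocation is ideal, a contradiction.

(c) Suppose that $v_j(G)\ge T_j$. By (b), $v_j(R_G)\ge v_j(G)\ge\PROP_j$, and hence $v_j(F)\le\PROP_j\le v_j(G)$. Give $F$ to agent $1$, $G$ to agent $j$, and $R_G$ to agent $k$. Every requirement of an ideal allocation holds, except possibly the EFX condition of agent $j$ towards $R_G$. That condition must therefore fail, so some $g\in R_G$ satisfies
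\[
v_j(R_G-g)>v_j(G)\ge\PROP_j.
\]
Then $v_j(F+g)<\PROP_j$, and $R_G-g$ is the favorite of agent $j$ in $(F+g,G,R_G-g)$. Both $F+g$ and $G$ are high, which contradicts (H1).
\end{proof}

Let
\[
s_j=\max_{L\in\mathcal L}\cut_j(L)
\]
be the most that agent $j$ can secure as the subdivider if she selects the divider's bundle from the menu.

\begin{claim}\label{cl:s}
For $j\in\{2,3\}$, we have $s_j\ge\frac9{10}\MMS_j$, and $s_j\ge v_j(L)$ for every $L\in\mathcal L$.
\end{claim}

\begin{proof}
Take any $G\in\mathcal G$. By Claim~\ref{cl:menu}(b), Lemma~\ref{lem:nine} applies to $(R_G,F,G)$ and gives the first inequality. Splitting $M\setminus F$ into $G$ and $R_G$ shows that $\cut_j(F)\ge v_j(G)$. Splitting $M\setminus G$ into $F$ and $R_G$ shows that $\cut_j(G)\ge v_j(F)$. This gives the second inequality.
\end{proof}

\paragraph{Step 3: An optimal cut that satisfies the divider.}

\begin{claim}\label{cl:cut}
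For each $j\in\{2,3\}$ there is a partition $\Pi_j=(L_j,P_j,Q_j)$ with $L_j\in\mathcal L$ such that:
\begin{enumerate}
\item[(a)] Agent $j$ values each of $P_j$ and $Q_j$ at least $s_j$, and is EFX-satisfied with each of them.
\item[(b)] Agent $1$ values $L_j$ at least $\MMS_1$, and is EFX-satisfied with it.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $L\in\mathcal L$ with $\cut_j(L)=s_j$, \emph{taking $L\in\mathcal G$ if possible}. Let $(P,Q)$ be a split of $M\setminus L$ attaining $\cut_j(L)$. We show that $\Pi_j=(L,P,Q)$ works.

(a) By Claim~\ref{cl:s}, both parts are worth at least $s_j\ge v_j(L)$. If $v_j(P-g)>v_j(Q)$ for some $g\in P$, then both $P-g$ and $Q+g$ are worth more than $Q$, contrary to the optimality of the split. The same holds with $P$ and $Q$ exchanged. This proves (a).

(b) By (H2), it suffices to show that neither part has a high proper subset. Suppose that $P$ has one. Let $Z\subsetneq P$ be a minimal high set, and let $D=P\setminus Z\ne\emptyset$. By (a),
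\begin{equation}\label{eq:Q}
v_j(Q)\ge v_j(Z)\qquad\text{and}\qquad v_j(Q)\ge s_j\ge v_j(L).
\end{equation}
We place $D$ in two different ways.

First add $D$ to $Q$. By \eqref{eq:Q}, $Q\cup D$ is the favorite of agent $j$ in $(L,Z,Q\cup D)$. Since $Z$ is high, (H1) shows that $L$ is not high. Hence $L=F$. The partition $(F,Z,Q\cup D)$ is an offer, so $Z\in\mathcal G$.

Now add $D$ to $F$ instead. In $(F\cup D,Z,Q)$ the first two bundles are high, so by (H1) the bundle $Q$ is not the favorite of agent $j$. Since $v_j(Q)\ge v_j(Z)$, this forces
\[
v_j(F\cup D)>v_j(Q)\ge s_j.
\]
The sets $F\cup D$ and $Q$ split $M\setminus Z$, so $\cut_j(Z)\ge s_j$. Thus a member of $\mathcal G$ attains $s_j$, and we would not have chosen $L=F$. This contradiction proves (b).
\end{proof}

\paragraph{Step 4: The chooser does not take the divider's bundle.}

\begin{claim}\label{cl:choose}
For $\{j,k\}=\{2,3\}$, the favorite of agent $k$ in $\Pi_j$ is not $L_j$.
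\end{claim}

\begin{proof}
Suppose that it is. Then $v_k(L_j)\ge T_k$ by Observation~\ref{obs:top}, so $L_j=F$ by Claim~\ref{cl:menu}(c). By Claim~\ref{cl:s},
\begin{equation}\label{eq:sk}
s_k\ge v_k(F)\ge T_k\ge\PROP_k.
\end{equation}
Consider the other partition, $\Pi_k$. If the favorite of agent $j$ in it were $L_k$, the same argument would give $L_k=F$. By \eqref{eq:sk} and Claim~\ref{cl:cut}(a), each of $F,P_k,Q_k$ would then be worth at least $\PROP_k$ to agent $k$. They would all be worth exactly $\PROP_k$, contrary to genericity.

So agent $j$ favors $P_k$ or $Q_k$. Give her that bundle, give the other one to agent $k$, and give $L_k$ to agent $1$. By Claim~\ref{cl:cut}, this allocation is EFX and agent $1$ gets at least $\MMS_1$. Agent $j$ gets at least $T_j$, and agent $k$ gets at least $s_k\ge T_k$. The allocation is ideal, a contradiction.
\end{proof}

\paragraph{Step 5: The two allocations.}
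By Claim~\ref{cl:choose}, we may name the parts of $\Pi_j$ so that $P_j$ is the favorite of agent $k$. Define $\mathcal X$ and $\mathcal Y$ as follows:
\[
\begin{array}{c|ccc}
 & \text{agent }1 & \text{agent }2 & \text{agent }3\\ \hline
\mathcal X & L_2 & Q_2 & P_2\\
\mathcal Y & L_3 & P_3 & Q_3
\end{array}
\]
In each allocation the chooser holds her favorite, and Claim~\ref{cl:cut} covers the other two agents. So both allocations are EFX. Parts 1 and 2 of the lemma follow from Claims~\ref{cl:s} and~\ref{cl:cut}.

For part 3, fix $k\in\{2,3\}$. Agent $k$ receives $P_j$ in one allocation and $Q_k$ in the other. Because $L_j$ belongs to the menu over which $s_k$ is maximized,
\[
v_k(Q_j)=\min\{v_k(P_j),v_k(Q_j)\}\le\cut_k(L_j)\le s_k.
\]
Also $v_k(L_j)\le s_k$ by Claim~\ref{cl:s}. Since $v_k(Q_k)\ge s_k$, Observation~\ref{obs:top} applied to $\Pi_j$ gives
\[
v_k(P_j)+v_k(Q_k)\ \ge\ v_k(P_j)+\max\{v_k(Q_j),v_k(L_j)\}\ \ge\ 2T_k.
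\]
This completes the proof of Lemma~\ref{lem:main}.\qed

\section{A Matching Upper Bound for Three or More Agents}\label{sec:upper}

\subsection{The Instance}

Fix $n\ge3$ and $\alpha>\frac9{10}$. Choose $\eta\in(0,1)$ so that $\alpha(10-\eta)>9$. Agents $1,\dots,n-1$ have the valuation $u$, and agent $n$ has the valuation $w$:
\[
\begin{array}{c|cccccc}
\text{good} & e & d & a & a' & b & c\\ \hline
\text{number of copies} & n-3 & 1 & 1 & 1 & 3 & 2\\
u & 10 & 7 & 6 & 6-\eta & 3 & 1\\
w & 30 & 24 & 16 & 14 & 10 & 3
\end{array}
\]
There are $n+5$ goods, with $u(M)=10n-\eta$ and $w(M)=30n$. For $n=3$ and $\eta=0$, the valuation $u$ makes Lemma~\ref{lem:nine} tight, as does an example in \cite{FN22}. The valuation $w$ and the perturbation $\eta$ are what exclude all other lotteries.

The partition into $\{a,a'\}$, $\{b,b,b\}$, $\{d,c,c\}$ and the singletons $\{e\}$ shows that $\MMS_n=30$. The partition into
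\begin{equation}\label{eq:rows}
\{d,b\},\qquad\{a,b,c\},\qquad\{a',b,c\},\qquad\text{and the singletons }\{e\}
\end{equation}
shows that $\MMS_i\ge10-\eta$ for $i<n$. Equality holds, because $u(M)<10n$ and no set has $u$-value strictly between $10-\eta$ and $10$.

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{lemma}\label{lem:upper}
In every $\alpha$-MMS allocation $\mathcal X$ of this instance, complete or not, $u(X_n)\ge10$.
\end{lemma}

\begin{proof}
We have $w(X_n)>27$, and $u(X_i)>9$ for every $i<n$. Suppose that $u(X_n)<10$. Then $X_n$ contains no copy of $e$ and at most one of $d,a,a'$. There are four cases.
\begin{itemize}
\item $d\in X_n$. The other goods of $X_n$ have total $u$-value below $3$, so they are copies of $c$. Since $w(\{d,c\})=27$, we must have $X_n=\{d,c,c\}$.
\item $a\in X_n$. The other goods have total $u$-value below $4$, so they are a single $b$ or only copies of $c$. Then $w(X_n)\le16+10<27$, which is impossible.
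\item $a'\in X_n$. The other goods have integer total $u$-value below $4+\eta$, so they are contained in $\{b,c\}$ or in $\{c,c\}$. Then $w(X_n)\le14+10+3=27$, which is impossible.
\item $X_n$ contains only copies of $b$ and $c$. Since $w(\{b,b,c,c\})=26$, it contains all three copies of $b$. Since $u(X_n)<10$, we must have $X_n=\{b,b,b\}$.
\end{itemize}
There are only $n-3$ copies of $e$, so two of the agents $1,\dots,n-1$ receive none. We show that they cannot both get more than $9$.

If $X_n=\{b,b,b\}$, their goods come from $\{d,a,a',c,c\}$. One of them gets at most one of $d,a,a'$, and hence a value of at most $7+1+1=9$.

If $X_n=\{d,c,c\}$, their goods come from $\{a,a',b,b,b\}$. Round the value of $a'$ up to $6$. All five values are then multiples of $3$ and sum to $21$. Two bundles worth more than $9$ would each be worth at least $12$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
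By Lemma~\ref{lem:upper}, every $\alpha$-MMS allocation satisfies
\[
\sum_{i<n}u(X_i)\ \le\ 10(n-1)-\eta\ <\ (n-1)\Bigl(10-\frac\eta n\Bigr)\ =\ \sum_{i<n}\PROP_i.
\]
The same strict inequality holds in expectation for every distribution over such allocations. So one of the first $n-1$ agents gets less than her proportional share ex-ante.

For the last statement, give $\{d,b\}$ to agent $n$ and the other bundles of \eqref{eq:rows} to the other agents. Agent $n$ gets her favorite, of value $34$. Each other agent gets at least $10-\eta>9$, and values every proper subset of a bundle at most $9$. This allocation is both MMS and EFX.
\end{proof}

\section{Poly-time BoBW for Three Additive Agents}\label{sec:fptas}

Running our construction on rounded valuations would make proportionality only approximate. We avoid this by rounding only the ex-post constraints and keeping the true values in the ex-ante constraints. The tools are standard, and Theorem~\ref{thm:main} guarantees that the resulting program is feasible.

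\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Let $\delta=\varepsilon/4$. Using the FPTAS for max-min partition into a fixed number of bundles \cite{MS13}, compute numbers $t_i$ with $(1-\delta)\MMS_i\le t_i\le\MMS_i$.

\emph{Rounding.} If $t_i>0$, obtain $\tilde v_i$ by rounding the value of each good down to a multiple of $\delta t_i/m$. If $t_i=0$, let $\tilde v_i=v_i$. In both cases,
\[
v_i(S)-\delta t_i\le\tilde v_i(S)\le v_i(S)\qquad\text{for all }S\subseteq M.
\]
The function $\tilde v_i$ takes only $O(m/\delta)$ distinct values. To see this, set aside the two most valuable goods of agent $i$. Each remaining good is worth at most $\MMS_i$, which settles the case $t_i=0$. If $t_i>0$, the remaining goods are together worth at most $5\,\MMS_i\le7t_i$. Otherwise we could greedily form two bundles with values in $(\MMS_i,2\,\MMS_i]$ and leave more than $\MMS_i$ for a third. So subsets of the remaining goods take $O(m/\delta)$ rounded values, and the two goods set aside multiply this count by at most four.

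\emph{Admissible allocations.} Call an allocation \emph{admissible} if, for all $i,j$ and all $g\in X_j$,
\[
\tilde v_i(X_i)+\delta t_i\ge\tfrac9{10}t_i
\qquad\text{and}\qquad
\tilde v_i(X_i)+\delta t_i\ge\tilde v_i(X_j-g).
\]
The allocations of Theorem~\ref{thm:main} are admissible. Conversely, an admissible allocation satisfies
\[
v_i(X_i)\ge(\tfrac9{10}-\delta)t_i\ge(\tfrac9{10}-\varepsilon)\MMS_i.
\]
In particular $v_i(X_i)\ge t_i/2$, so
\[
v_i(X_j-g)\le v_i(X_i)+2\delta t_i\le(1+\varepsilon)\,v_i(X_i).
\]
Hence the allocation is $(1-\varepsilon)$-EFX.

\emph{Optimization.} The \emph{signature} of a partial allocation consists of the nine numbers $\tilde v_i(X_j)$ and the nine numbers $\min_{g\in X_j}\tilde v_i(g)$, with the minimum equal to $\infty$ for an empty bundle. The number of signatures is polynomial in $m/\varepsilon$. The signature of a complete allocation determines whether it is admissible. When a given good is added to a given bundle, the new signature depends only on the old one.

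Therefore, for any rational $\lambda\in\mathbb R^3$, a dynamic program maximizes $\sum_i\lambda_iv_i(X_i)$ over admissible allocations in polynomial time. It adds the goods one at a time and keeps a best partial allocation for each signature.

\emph{The lottery.} By linear programming duality, a family of allocations supports an ex-ante proportional distribution if and only if the following system in $\lambda$ is infeasible:
\[
\lambda\ge0,\qquad\sum_{i=1}^3\lambda_i\bigl(v_i(X_i)-\PROP_i\bigr)\le-1\quad\text{for every }\mathcal X\text{ in the family}.
\]
For the family of admissible allocations, the system is infeasible by Theorem~\ref{thm:main}, and the dynamic program is a separation oracle for it. The ellipsoid method \cite{GLS88} then finds, in polynomial time, a polynomial-size subfamily for which the system is already infeasible. We solve the explicit linear program for a proportional distribution over this subfamily. It has four constraints besides nonnegativity, so a basic solution uses at most four allocations.
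\end{proof}

If all values are integers of size at most $W$, the same dynamic program can be run with no rounding and with $t_i=\MMS_i$. It gives exact EFX and $\frac9{10}$-MMS in time polynomial in $m$ and $W$.

\section{Conclusion}\label{sec:conc}

For three additive agents, ex-ante proportionality is compatible with exactly $\frac9{10}$ of the MMS, and requiring EFX as well does not lower this fraction. Without the ex-ante requirement, a strictly larger fraction is possible.

Our upper bound holds for every $n\ge3$, but our positive results are for three agents only. We do not know whether the optimal fraction drops below $\frac9{10}$ as $n$ grows. It is also natural to ask whether the four-agent EFX theorem \cite{Four26} can be strengthened to an ex-ante proportional lottery. Finally, in the instance of Section~\ref{sec:upper}, MMS allocations miss proportionality by only $O(\eta)$. It would be interesting to know the exact trade-off between approximate ex-ante proportionality and the ex-post fraction of the MMS.

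\begin{thebibliography}{AMNS17}\small

\bibitem[AAC+25]{AAC25} H.~Akrami, N.~Alon, B.~R.~Chaudhury, J.~Garg, K.~Mehlhorn, and R.~Mehta. EFX: A simpler approach and an (almost) optimal guarantee via rainbow cycle number. \emph{Operations Research}, 73(2), 2025.

\bibitem[ABM18]{ABM18} G.~Amanatidis, G.~Birmpas, and E.~Markakis. Comparing approximate relaxations of envy-freeness. \emph{IJCAI}, 2018.

\bibitem[AFSV24]{AFSV24} H.~Aziz, R.~Freeman, N.~Shah, and R.~Vaish. Best of both worlds: Ex ante and ex post fairness in resource allocation. \emph{Operations Research}, 2024.

\bibitem[AMM+26]{AMM26} H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach. EFX need not exist. arXiv:2604.18216, 2026.

\bibitem[AMNS17]{AMNS17} G.~Amanatidis, E.~Markakis, A.~Nikzad, and A.~Saberi. Approximation algorithms for computing maximin share allocations. \emph{ACM Transactions on Algorithms}, 2017.

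\bibitem[AR25]{AR25} H.~Akrami and N.~Rathi. Achieving maximin share and EFX/EF1 guarantees simultaneously. \emph{AAAI}, 2025.

\bibitem[Azi26]{Azi26} H.~Aziz. Best-of-both-worlds fairness and Pareto optimality. arXiv:2608.08966, 2026.

\bibitem[BEF22]{BEF22} M.~Babaioff, T.~Ezra, and U.~Feige. On best-of-both-worlds fair-share allocations. \emph{WINE}, 2022.

\bibitem[BF26]{BF26} M.~Babaioff and G.~Frosh. Near-optimal best-of-both-worlds fairness for few agents. arXiv:2602.14668, 2026.

\bibitem[BLL+24]{BLL24} X.~Bu, Z.~Li, S.~Liu, X.~Lu, and B.~Tao. Best-of-both-worlds fair allocation of indivisible and mixed goods. \emph{WINE}, 2024.

\bibitem[Bud11]{Bud11} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.

\bibitem[CGM24]{CGM24} B.~R.~Chaudhury, J.~Garg, and K.~Mehlhorn. EFX exists for three agents. \emph{Journal of the ACM}, 2024.

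\bibitem[CGR+23]{CGR23} I.~Caragiannis, J.~Garg, N.~Rathi, E.~Sharma, and G.~Varricchio. New fairness concepts for allocating indivisible items. \emph{IJCAI}, 2023.

\bibitem[CKM+19]{CKM19} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D.~Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 2019.

\bibitem[EFX26]{Four26} EFX allocations exist for four agents with additive goods. Preprint, arXiv:2612.45371.

\bibitem[FMNP24]{FMNP24} M.~Feldman, S.~Mauras, V.~V.~Narayan, and T.~Ponitka. Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations. \emph{EC}, 2024.

\bibitem[FN22]{FN22} U.~Feige and A.~Norkin. Improved maximin fair allocation of indivisible items to three agents. Preprint, 2022.

\bibitem[FST21]{FST21} U.~Feige, A.~Sapir, and L.~Tauber. A tight negative example for MMS fair allocations. \emph{WINE}, 2021.

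\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[GM19]{GM19} L.~Gourv\`es and J.~Monnot. On maximin share allocations in matroids. \emph{Theoretical Computer Science}, 2019.

\bibitem[GS24]{GS24} J.~Garg and E.~Sharma. Best-of-both-worlds fairness of the envy-cycle-elimination algorithm. Preprint, 2024.

\bibitem[HZ25]{HZ25} X.~Huang and S.~Zhou. An FPTAS for 7/9-approximation to maximin share allocations. Preprint, 2025.

\bibitem[KPW18]{KPW18} D.~Kurokawa, A.~D.~Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 2018.

\bibitem[MS13]{MS13} S.~Mittal and A.~S.~Schulz. A general framework for designing approximation schemes for combinatorial optimization problems with many objectives combined into one. \emph{Operations Research}, 2013.

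\bibitem[PR20]{PR20} B.~Plaut and T.~Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 2020.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:nine}}\label{app}

We drop the agent's index. If $\MMS=0$ there is nothing to prove, so scale $v$ to have $\MMS=10$. Suppose that $\cut(B)<9$ and $\cut(C)<9$. Since $A$ is a favorite, $v(B)\le\cut(C)<9$ and $v(C)\le\cut(B)<9$.

Let $(M_1,M_2,M_3)$ be an MMS partition. Lower the values of goods until each $M_i$ is worth exactly $10$. This preserves $v(B),v(C)<9$, and it preserves the following property:
\begin{itemize}
\item[$(*)$] If $A\cup B$ or $A\cup C$ is split into two parts and one is worth at least $9$, then the other is worth less than $9$.
\end{itemize}
Let $a_i,b_i,c_i$ be the values of $A\cap M_i$, $B\cap M_i$ and $C\cap M_i$, so that $a_i+b_i+c_i=10$. Number the bundles so that $a_1\ge a_2\ge a_3$.

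The part of $A\cup B$ outside $M_i$ is worth at least $20-v(C)>11$. By $(*)$, $a_i+b_i<9$, that is, $c_i>1$. In the same way, $b_i>1$.

\paragraph{Case 1: $a_1+a_2<9$.}
Since $v(A)=30-v(B)-v(C)>12$, every $a_i$ exceeds $3$. Fix $k$, and let $i,j$ be the other two indices. The set $A\cup B$ splits into parts of values
\[
a_i+b_i+b_j=10-c_i+b_j\qquad\text{and}\qquad a_k+b_k+a_j=10-c_k+a_j.
\]
The set $A\cup C$ splits into parts of values
\[
a_j+c_j+c_i=10-b_j+c_i\qquad\text{and}\qquad a_k+c_k+a_i=10-b_k+a_i.
\]
The two values on the left sum to $20$, so one of them is at least $10$. By $(*)$, either $c_k>a_j+1>4$ or $b_k>a_i+1>4$. This holds for each of the three choices of $k$. Hence two of the $b$'s or two of the $c$'s exceed $4$. The third exceeds $1$, so $v(B)>9$ or $v(C)>9$, a contradiction.

\paragraph{Case 2: $a_1+a_2\ge9$.}
By $(*)$, $a_3+v(B)<9$ and $a_3+v(C)<9$. Equivalently,
\begin{equation}\label{eq:app}
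b_1+b_2<c_3-1\qquad\text{and}\qquad c_1+c_2<b_3-1.
\end{equation}
By the symmetry between $B$ and $C$, assume that $b_3\le c_3$, so that $b_3\le5$. The second inequality of \eqref{eq:app} then gives $b_3>3$ and $c_1,c_2<3$.

Let $\{i,j\}=\{1,2\}$, in either order. By the first inequality of \eqref{eq:app},
\[
a_i+c_3=10-b_i-c_i+c_3>11+b_j-c_i>9.
\]
Applying $(*)$ to $A\cup C$ gives $a_j+c_j+c_i<9$, that is, $b_j>c_i+1$. Therefore
\[
a_i+b_i+b_j=10-c_i+b_j>11.
\]
Applying $(*)$ to $A\cup B$ gives $a_j+b_3<9$, that is, $b_j+c_j>b_3+1$. Sum this over $j=1,2$ and use \eqref{eq:app}:
\[
b_1+b_2>2b_3+2-(c_1+c_2)>b_3+3.
\]
Thus $v(B)>2b_3+3>9$, a contradiction.\qed

\end{document}
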